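\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\disc}{\operatorname{disc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Deterministic Encodings into Plane Quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct deterministic encodings into almost all curves of genus three over a large finite field of characteristic at least $5$. For all but a proportion $O(1/q)$ of the plane quartics $X/\F_q$, we find a function $\pi$ of degree three and constants $a_1,\ldots,a_{10}$ such that every element of $\F_q$ is a value on $X(\F_q)$ of one of the eleven functions $2\pi,\pi+a_1,\ldots,\pi+a_{10}$. A corresponding point can be computed in $O(\log q)$ field operations. The result holds whenever $q\ge 2^{52}$ and the flexes of $X$ satisfy an explicit condition. We also obtain encodings into a positive proportion of curves of genus four.
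\end{abstract}

\maketitle

Let $X$ be a smooth projective curve over a finite field $\F_q$. When $q$ is large compared with the genus, $X$ has about $q$ rational points, and they are easy to find at random: choose one coordinate, try to solve for the others, and repeat if there is no solution. It is much harder to give a rule that is guaranteed to succeed after a bounded number of tries.

By an \emph{encoding} we mean a map
\[
 e\colon \F_q\longrightarrow X(\F_q)
\]
that has fibers of bounded size and can be evaluated deterministically in $O(\log q)$ field operations. The algorithm may use a bounded number of constants, chosen once for the curve, and all bounds should depend only on the genus. Such maps are used to hash into curves in cryptography \cite{BF}. They grew out of Schoof's problem of constructing a point on an elliptic curve without randomness \cite{Schoof}.

For elliptic curves $y^2=f(x)$ there are two basic constructions. Following work with Schinzel \cite{SS}, Ska{\l}ba \cite{Skalba} found rational functions $x_1,x_2,x_3$ for which $f(x_1)f(x_2)f(x_3)$ is a square, so that at every specialization one of the three factors is a square. Shallue and van de Woestijne \cite{SW} extended this method to all elliptic curves. Icart \cite{Icart} instead used cube roots, which always exist when $q\equiv2\pmod 3$.

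In higher genus, encodings have been constructed for special families of hyperelliptic curves \cite{Ulas,FT,KLR}, and an argument of Im and Larsen \cite{IL} applies to hyperelliptic curves whose Weierstrass points are all rational. Couveignes and Lercier \cite{CL} reached a positive proportion of the curves of genus two when $q\equiv 2\pmod 3$; see \cite{EP} for recent work on injective encodings in that genus. To the best of our knowledge, no construction has reached a positive proportion of the curves of any genus $g\ge3$.

In this paper we solve the problem for the general curve of genus three. We work in characteristic at least $5$. Let $X$ be a smooth plane quartic over $\F_q$, and consider the following condition on its geometric points:
\begin{equation}\tag{$*$}\label{eq:star}
 \text{some $P\in X$ lies on the tangent line at exactly one flex $R\ne P$.}
\end{equation}
This holds for all but a proportion $O(1/q)$ of quartics (Proposition \ref{prop:generic}). Our main result, Theorem \ref{thm:main}, says that if $X$ satisfies \eqref{eq:star} and $q\ge2^{52}$, then there are a map $\pi\colon X\to\P^1$ of degree three and $a_1,\ldots,a_{10}\in\F_q$ such that the set $S=\pi(X(\F_q))$ satisfies
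\[
 \P^1(\F_q)=2S\cup(S+a_1)\cup\cdots\cup(S+a_{10}).
\]
This gives an encoding with fibers of size at most $11$. The same $\pi$ and $a_i$ work over every extension of odd degree. In genus four we obtain the analogous statement for a positive proportion of curves (Theorem \ref{thm:genus4}).

The map $\pi$ is the projection from a point of $X$. A fiber of $\pi$ has a rational point whenever its discriminant is a nonsquare, and this reduces the problem to one about a double cover of the line. Such a reduction underlies \cite{Icart,KLR} and is developed systematically in \cite{CL}. There the double cover has genus at most one, and a count of moduli shows that this cannot reach general curves of genus greater than two \cite[\S2.8]{CL}. Our double cover has genus four. We handle it by moving the center of projection until all ten branch points are rational, and then applying an elementary polynomial identity. Most of the work lies in proving that a suitable center exists.

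The center is found once, by a randomized search, after which the encoding is deterministic. Thus we do not obtain a deterministic algorithm for finding a first point from the equation of $X$ alone. Nor do we treat hyperelliptic curves of genus three, or the quartics that fail \eqref{eq:star}.

Section \ref{sec:prelim} collects what we need about triple covers, and Section \ref{sec:split} constructs an encoding for those with rational branch points. In Section \ref{sec:quartics} we study the tangent lines through a variable point of a quartic and prove the main theorem. Section \ref{sec:other} treats genus four and gives a consequence over infinite fields. Section \ref{sec:known} tabulates the known constructions, and Section \ref{sec:questions} lists some questions that remain.

\subsection*{AI use disclosure}
This manuscript was written by an AI model. None of the proofs depends on a machine computation.

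\section{Preliminaries on triple covers}\label{sec:prelim}

Throughout, $k=\F_q$ is a finite field of characteristic $p\ge5$.

\subsection{Binary cubics}
The discriminant of $G=A\mu^3+B\mu^2\lambda+C\mu\lambda^2+D\lambda^3$ is
\[
 \disc(G)=B^2C^2-4AC^3-4B^3D-27A^2D^2+18ABCD.
\]
For finite fields the next lemma is a case of Stickelberger's theorem.

\begin{lemma}\label{lem:cubic}
Let $K\supseteq k$ be a field with abelian absolute Galois group, and let $G\ne0$ be a binary cubic over $K$ whose discriminant is zero or a nonsquare. Then $G$ has a root in $\P^1(K)$. If $K$ is finite, a root can be computed deterministically in $O(\log\#K)$ field operations.
\end{lemma}

\begin{proof}
If $A=0$ we take the root $[1:0]$. Otherwise put $g(z)=G(z,1)$. If the discriminant vanishes, then $\gcd(g,g')$ is $z-r$ or $(z-r)^2$, where $r$ is the multiple root, and we read off $r\in K$. If the discriminant is a nonsquare, then the Galois group of $g$ is an abelian subgroup of $S_3$ not contained in $A_3$. It therefore has order two, and $g$ has exactly one root $r\in K$. For finite $K$ we have $z-r=\gcd(g,z^{\#K}-z)$, which is computed by repeated squaring modulo $g$.
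\end{proof}

\subsection{Equations for triple covers}\label{subsec:triple}
For $\delta\ge0$, let $\Sigma_\delta$ be the ruled surface obtained from $(\A^2\setminus0)\times(\A^2\setminus0)$ by identifying $(x,y;\mu,\lambda)$ with $(sx,sy;s^\delta r\mu,r\lambda)$ for all $r,s\ne0$. By a \emph{triple cover} we mean a smooth geometrically irreducible curve $X\subset\Sigma_\delta$ with equation
\[
 G_{x,y}(\mu,\lambda)=F_0(x,y)\mu^3+F_1(x,y)\mu^2\lambda+F_2(x,y)\mu\lambda^2+F_3(x,y)\lambda^3=0,
\]
together with the map $\pi=x/y\colon X\to\P^1$. Here $F_i$ is a binary form over $k$ of degree $d+i\delta$, for some $d\ge0$.

The fiber of $\pi$ over $[x:y]$ is cut out by the nonzero cubic $G_{x,y}$. Since $p\ge5$, the map $\pi$ is separable and tamely ramified. Its branch points are the zeros of
\[
 \Delta(x,y)=\disc(G_{x,y}),
\]
a nonzero form of even degree $n=4d+6\delta$. We say that the cover is \emph{split} if all its branch points are $k$-rational. Two kinds of triple cover will occur.

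\begin{enumerate}
\item[(a)] Let $X$ be a smooth plane quartic and $P\in X(k)$. Taking $P=[0:0:1]$, we can write the equation of $X$ as $F_0z^3+F_1z^2+F_2z+F_3=0$. The map $(x,y;\mu,\lambda)\mapsto[\lambda x:\lambda y:\mu]$ identifies $\Sigma_1$ with the blowup of $\P^2$ at $P$, and exhibits the projection $\pi_P$ from $P$ as a triple cover with $n=10$. The fiber corresponding to a line $L\ni P$ is the divisor $L\cdot X-P$.
\item[(b)] A smooth curve of bidegree $(3,3)$ in $\Sigma_0=\P^1\times\P^1$ has genus four and is a triple cover with $n=12$.
\end{enumerate}

\subsection{Normalizing the discriminant}

\begin{lemma}\label{lem:normalize}
Suppose that a triple cover has $n=\deg\Delta$ distinct branch points, all rational, and that $q\ge n^2$. After a $k$-linear change of the coordinates $x,y$, we have
\begin{equation}\label{eq:normal}
 \Delta(x,1)=c\prod_{i=1}^n(x-a_i),\qquad a_i\in k,\quad c\in k^\times\setminus k^{\times2}.
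\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of $k$. As $n$ is even, $\chi(\Delta)$ is well defined on $\P^1(k)$. The Weil bound for the curve $w^2=\Delta(x,y)$ gives $|\sum\chi(\Delta)|\le(n-2)\sqrt q$. Hence $\chi(\Delta)=-1$ at no fewer than $\frac12(q+1-n-(n-2)\sqrt q)>0$ points. Move one of them to $[1:0]$.
\end{proof}

\section{Split triple covers}\label{sec:split}

The following identity takes the place of Ska{\l}ba's.

\begin{lemma}\label{lem:identity}
If $f(x)=c\prod_{i=1}^n(x-a_i)$ over a field of characteristic not $2$, then
\[
 f(t/2)\prod_{j=1}^n f(t-a_j)=\frac{c^{\,n+1}}{2^n}\prod_{1\le i\le j\le n}(t-a_i-a_j)^2.
\]
\end{lemma}

\begin{proof}
We have $\prod_jf(t-a_j)=c^n\prod_{i,j}(t-a_i-a_j)$. The factors with $i\ne j$ occur in equal pairs, and $f(t/2)=c\,2^{-n}\prod_i(t-2a_i)$ supplies a second copy of each factor with $i=j$.
\end{proof}

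\begin{theorem}\label{thm:split}
Let $\pi\colon X\to\P^1$ be a split triple cover over $k$ whose discriminant has the form \eqref{eq:normal}, where the $a_i$ need not be distinct. Let $K\supseteq k$ be a field with abelian absolute Galois group in which $c$ is not a square, for example a finite extension of odd degree.
\begin{enumerate}
\item[\textup{(a)}] Every element of $\P^1(K)$ is a value on $X(K)$ of one of $2\pi,\pi+a_1,\ldots,\pi+a_n$.
\item[\textup{(b)}] If $K$ is finite, there is a map $e\colon K\to X(K)$ with fibers of size at most $n+1$ that can be evaluated deterministically in $O(n^2+n\log\#K)$ field operations.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f(x)=\Delta(x,1)$. For $t\in K$, let $x_0=t/2$ and $x_j=t-a_j$ for $1\le j\le n$. Since $n$ is even, Lemma \ref{lem:identity} gives
\[
 f(x_0)f(x_1)\cdots f(x_n)=cw^2
\]
for some $w\in K$. As $c$ is a nonsquare, the $f(x_j)$ cannot all be nonzero squares. Let $j$ be the first index for which $f(x_j)$ is zero or a nonsquare. Lemma \ref{lem:cubic}, applied to $G_{x_j,1}$, produces a point $e(t)\in X(K)$ with $\pi(e(t))=x_j$. Thus $t=2\pi(e(t))$ if $j=0$, and $t=\pi(e(t))+a_j$ otherwise. The value $\infty$ is also attained, because $\disc(G_{1,0})=c$. This proves (a).

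The element $t$ is determined by $e(t)$ and $j$, which bounds the fibers. For finite $K$, we find $j$ by evaluating $f$ and applying Euler's criterion at most $n+1$ times, and then find the point by Lemma \ref{lem:cubic}. This proves (b).
\end{proof}

\begin{remark}
The closest antecedent of Lemma \ref{lem:identity} that we know is \cite[Proposition 2]{IL}. For a monic split polynomial of even degree over an infinite field with finitely generated Galois group, Im and Larsen use the Hales--Jewett theorem to produce a finite list of linear substitutions, one of which gives a square value at all but finitely many arguments. Their method could be used here, at the cost of replacing $n+1$ by a number that depends on a Hales--Jewett number.
\end{remark}

For example, the quartic $xz^3-3y^3z+2x^3y=0$ is a twist of the Klein quartic, and the projection from $[0:0:1]$ has
\[
 \Delta=108\,xy^2(y^7-x^7).
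\]
Over $\F_{29}$ this form splits, and $\Delta(2,1)=2$ is a nonsquare. We may therefore take $\pi=y/(x-2y)$. For every odd $m$, each element of $\F_{29^m}$ is a value of $2\pi$ or of some $\pi+a$ with
\[
 a\in\{0,4,6,14,18,21,24,27,28\}
\]
at a point defined over $\F_{29^m}$.

\section{Encodings into plane quartics}\label{sec:quartics}

Let $X\colon F=0$ be a smooth plane quartic over $k$. For $R\in X(\kbar)$, write $L_R$ for the tangent line and $i(R)\in\{2,3,4\}$ for its intersection multiplicity with $X$ at $R$. The point $R$ is a \emph{flex} if $i(R)\ge3$. It is an \emph{ordinary flex} if $i(R)=3$, and a \emph{hyperflex} if $i(R)=4$. A base-point-free linear series of degree less than $p$ is classical \cite[Corollary 1.8]{SV}. So, as in characteristic zero, $X$ has at most $24$ flexes.

\begin{theorem}\label{thm:main}
Suppose that $X$ satisfies \eqref{eq:star} and that $q\ge2^{52}$. Then there are a map $\pi\colon X\to\P^1$ of degree three over $k$ and $a_1,\ldots,a_{10}\in k$ such that, for every finite extension $K/k$ of odd degree, the functions
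\[
 2\pi,\quad \pi+a_1,\quad\ldots,\quad\pi+a_{10}
\]
together take every value in $\P^1(K)$ on $X(K)$. They give an encoding $K\to X(K)$ with fibers of size at most $11$. The map $\pi$ and the $a_i$ can be found by a randomized algorithm in expected time polynomial in $\log q$.
\end{theorem}

By Theorem \ref{thm:split}, it suffices to find a point $P\in X(k)$ for which $\pi_P$ has ten rational branch points. These correspond to tangent lines through $P$, so we study how those lines vary with $P$.

\subsection{The curve of tangent lines}
Let $Z\subset X\times X$ be the divisor of pairs $(P,R)$ defined by $P\cdot\nabla F(R)=0$. Its support consists of the pairs with $P\in L_R$. Let $D$ be the diagonal, and put $T_0=Z-2D$. This divisor is defined over $k$, but in this subsection and the next we work over $\kbar$.

\begin{lemma}\label{lem:local}
The divisor $T_0$ is effective and reduced. Its projections to the first and second factors are finite, of degrees $10$ and $2$. Moreover:
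\begin{enumerate}
\item[\textup{(a)}] $T_0$ contains $(R,R)$ if and only if $R$ is a flex. Its singular points are the $(R,R)$ with $R$ a hyperflex.
\item[\textup{(b)}] Let $T$ be the normalization of $T_0$, and let $\alpha,\beta\colon T\to X$ be the two projections. Then $\alpha$ is ramified exactly at the points $(P,R)$ with $R$ an ordinary flex and $L_R\cdot X=3R+P$. Each has ramification index $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(P,R)\in Z$, choose an affine chart containing $P$ and $R$ in which neither $L_P$ nor $L_R$ is vertical. Formally near $P$ and near $R$, the curve is a graph $(u,\varphi(u))$, respectively $(v,\psi(v))$. A local equation for $Z$ is
\[
 H(u,v)=\varphi(u)-\psi(v)-\psi'(v)(u-v).
\]

Suppose first that $P=R$, so that $\varphi=\psi$ and $H$ is divisible by $(u-v)^2$. We may assume that $P$ is the origin and that $\varphi(u)=\gamma u^i+\cdots$, with $i=i(R)$ and $\gamma\ne0$. The term of lowest degree in $H/(u-v)^2$ is
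\[
 \gamma,\qquad \gamma(u+2v),\qquad\text{or}\qquad \gamma(u^2+2uv+3v^2),
\]
according as $i=2$, $3$, or $4$. Thus $T_0$ is effective and meets $D$ exactly at the flexes. At an ordinary flex it is smooth and unramified over the first factor. At a hyperflex the quadratic term has discriminant $-8\gamma^2\ne0$ and is not divisible by $u$. So $T_0$ has a node there, and both branches are unramified over the first factor.

Suppose next that $P\ne R$. Their first coordinates $u_0,v_0$ are distinct, since both points lie on the nonvertical line $L_R$. We have
\[
 H_u=\varphi'(u)-\psi'(v),\qquad H_v=-\psi''(v)(u-v).
\]
At $(u_0,v_0)$, the first derivative vanishes exactly when $L_R$ is also tangent at $P$, and the second exactly when $R$ is a flex. These cannot both happen, since $L_R\cdot X$ has degree $4$. Hence $T_0$ is smooth at $(P,R)$, and is unramified over the first factor unless $R$ is a flex. In that case $L_R\cdot X=3R+P$, so $\psi''$ has a simple zero at $v_0$ and $H(u_0,v)$ has a double zero. This proves that $T_0$ is reduced, and gives the local assertions in (a) and (b).

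Finally, $Z$ contains no curve $X\times\{R\}$, because $X\not\subset L_R$. It contains no curve $\{P\}\times X$, because $\pi_P$ is separable. The equation of $Z$ is linear in $P$ and cubic in $R$, so the two projections of $T_0$ have degrees $12-2$ and $4-2$.
\end{proof}

\begin{corollary}\label{cor:genus}
The curve $T$ is geometrically irreducible of genus $21+\nu/2$, where $\nu\le24$ is the number of ordinary flexes of $X$.
\end{corollary}

\begin{proof}
By Riemann--Hurwitz for $\alpha$, the canonical divisor of $T$ has total degree $40+\nu$. If $T$ were reducible, then $\beta$ would identify it with two copies of $X$, and this degree would be $8$.
\end{proof}

\subsection{Monodromy}
Let $\Gamma\subseteq S_{10}$ be the geometric monodromy group of $\alpha$. To obtain totally split fibers over $k$, we must know that the Galois closure of $\alpha$ acquires no new constants. This will follow from the last assertion of the next proposition.

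\begin{proposition}\label{prop:monodromy}
If $X$ satisfies \eqref{eq:star}, then $\Gamma$ is $S_{10}$ or $S_5\wr S_2$. In either case $\Gamma$ is its own normalizer in $S_{10}$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is transitive by Corollary \ref{cor:genus}. By \eqref{eq:star} and Lemma \ref{lem:local}(b), some fiber of $\alpha$ contains exactly one ramification point, of index $2$. Hence $\Gamma$ contains a transposition.

Write $i\sim j$ if $i=j$ or $(i\,j)\in\Gamma$. This is an equivalence relation, and the normalizer of $\Gamma$ preserves it. Its classes have a common size $b\in\{2,5,10\}$, and $\Gamma$ contains the symmetric group on each class. If $b=10$ then $\Gamma=S_{10}$. If $b=5$, then transitivity shows that $\Gamma$ is the full stabilizer $S_5\wr S_2$ of the partition, which contains the normalizer. It remains to exclude $b=2$.

If $b=2$, then $\alpha$ factors through a map of degree two from $T$, so $T$ has an involution $\tau\ne1$ with $\alpha\tau=\alpha$. Let $\iota$ be the involution of the double cover $\beta$. Castelnuovo's inequality \cite[Theorem 3.11.3]{Stichtenoth} says that a function field generated by subfields of indices $n_1,n_2$ and genera $g_1,g_2$ has genus at most
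\[
 n_1g_1+n_2g_2+(n_1-1)(n_2-1).
\]
The quotients of $T$ by $\iota$ and by $\tau\iota\tau$ both have genus three. If these involutions were different, then $T$ would have genus at most $13$, contrary to Corollary \ref{cor:genus}. So $\tau$ commutes with $\iota$, and induces an automorphism $\sigma$ of $X$ with $\beta\tau=\sigma\beta$. Away from finitely many points,
\[
 \tau(P,R)=(P,\sigma R),
\]
and in particular $\sigma\ne1$.

Choose a general $R\in X$. Then $\sigma R\ne R$, and $L_R\cdot X=2R+P+P'$ with $R,P,P'$ distinct. Applying $\tau$ to $(P,R)$ and $(P',R)$ shows that $L_{\sigma R}$ contains both $P$ and $P'$. Thus $L_{\sigma R}=L_R$. This is impossible, since $L_R$ is tangent to $X$ only at $R$.
\end{proof}

\subsection{Points with ten rational tangents}

\begin{proposition}\label{prop:count}
If $X$ satisfies \eqref{eq:star}, then there are at least
\[
 \frac{q}{10!}-17\sqrt q-24
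\]
points $P\in X(k)$ for which $\pi_P$ has ten distinct branch points, all of them $k$-rational.
\end{proposition}

\begin{proof}
Let $W\to X$ be the Galois closure of $\alpha$ over $k$. Its Galois group is a subgroup of $S_{10}$ containing $\Gamma$ as a normal subgroup, so it equals $\Gamma$ by Proposition \ref{prop:monodromy}. Hence $W$ is geometrically irreducible. There are at most $24$ geometric branch points, and the inertia groups have order two, so
\[
 2g(W)-2\le\#\Gamma\cdot\bigl(4+\tfrac{24}{2}\bigr)=16\,\#\Gamma .
\]
The Weil bound now gives $\#W(k)\ge q-17\,\#\Gamma\sqrt q$. The image of $W(k)$ in $X(k)$ therefore has at least $q/10!-17\sqrt q$ elements.

Discard the points $P$ for which $L_R\cdot X=3R+P$ for some flex $R$. There are at most $24$ of them, and they include the hyperflexes. Let $P$ be any remaining point of the image. By Lemma \ref{lem:local}, the fiber of $T_0$ over $P$ consists of ten distinct smooth points $(P,R_1),\ldots,(P,R_{10})$. The cover $W\to X$ is unramified over $P$ and has a rational point there, so $P$ splits completely. Thus every $R_i$ is $k$-rational.

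We claim that $L_{R_i}\cdot X-P\ge2R_i$. This is clear if $R_i\ne P$, and if $R_i=P$ it holds because $P$ is then a flex. So each $R_i$ is a ramification point of $\pi_P$. A fiber of degree three contains at most one such point, and the $\pi_P(R_i)$ are therefore ten distinct rational branch points. There are no others, as $\deg\Delta=10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $q\ge2^{52}$ we have $\sqrt q>18\cdot10!$, so the bound in Proposition \ref{prop:count} exceeds $q/(20\cdot10!)$. Choose one of the points $P$ that it counts, and apply Lemma \ref{lem:normalize} and Theorem \ref{thm:split} to $\pi_P$.

Since $\#X(k)\le2q$, these points make up a proportion of $X(k)$ that is bounded below by an absolute constant. To find one, we sample random points of $X(k)$ and test whether $\Delta$ divides $x^qy-xy^q$. We then sample values of $\Delta$ until one is a nonsquare, change coordinates, and compute the roots $a_i$. Apart from arithmetic in $k$, all of this requires only root finding for polynomials of bounded degree, which takes expected time polynomial in $\log q$.
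\end{proof}

\subsection{The flex condition}
Condition \eqref{eq:star} can fail; for instance, the Fermat quartic has no ordinary flex. Such curves are rare.

\begin{proposition}\label{prop:generic}
All but $O(q^{14})$ of the $q^{15}$ ternary quartic forms over $k$ define smooth curves satisfying \eqref{eq:star}. The implied constant is absolute.
\end{proposition}

\begin{proof}
By Chevalley's theorem, the forms that are singular or fail \eqref{eq:star} make up a constructible subset of $\A^{15}$ over $\Z[1/6]$. By the uniform bound on points in a family of varieties \cite[Lemma 1]{LW}, it suffices to show that its fiber in each characteristic $p\ge5$ has dimension at most $14$.

Work over $\overline{\F}_p$. Consider triples $(F,P,R)$, where $P\ne R$ are points of $\P^2$ and the restriction of $F$ to the line $PR$ vanishes at $P$ and vanishes to order at least three at $R$. They form a vector bundle of rank $11$ over an irreducible variety of dimension $4$. Let $U$ be the open subset on which $F$ is smooth and $\pi_P$ has at least nine branch points.

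For a triple in $U$, the ramification divisor of $\pi_P$ has degree $10$ and contains $2R$, so $R$ is the only totally ramified point. Every flex other than $P$ whose tangent passes through $P$ is totally ramified, and hence \eqref{eq:star} holds. The map $U\to\A^{15}$ has finite fibers, because a smooth quartic has finitely many flexes. It is therefore dominant, provided that $U$ is nonempty.

Take $P=[0:0:1]$ and $R=[1:0:0]$. If $p\ne7$, the Klein quartic $F=xz^3+y^3z+x^3y$ is smooth, and
\[
 \Delta=-xy^2(4y^7+27x^7)
\]
has nine distinct zeros. If $p=7$, take $F=xz^3+y^3z+x^3y+y^4$, for which
\[
 \Delta=-xy^2\bigl(4y^7-x(x^3+y^3)^2\bigr).
\]
The polynomial $4-x(x^3+1)^2$ is prime to $x$ and to its derivative $-(x^3+1)$, so there are again nine distinct zeros. To check smoothness, note that
\[
 F_x=z^3+3x^2y,\qquad F_y=3y^2z+x^3+4y^3,\qquad F_z=3xz^2+y^3
\]
have no common zero on the line $y=0$. When $y=1$, the equations $F_x=F_z=0$ give $3z^7=-1$. Then $z=2$ and $x=4$, and $F_y=4\ne0$.
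\end{proof}

\section{Other curves and fields}\label{sec:other}

\subsection{Genus four}
A general curve of genus four has only two pencils of degree three, so there is no center of projection to vary. We vary the curve instead.

\begin{theorem}\label{thm:genus4}
The number of forms of bidegree $(3,3)$ over $k$ that define a smooth triple cover with twelve distinct rational branch points is
\[
 \frac{q^{16}}{12!}+O(q^{31/2}),
\]
with an absolute implied constant. If $q\ge144$, each of these curves of genus four has an encoding with fibers of size at most $13$.
\end{theorem}

\begin{proof}
The second assertion follows from Lemma \ref{lem:normalize} and Theorem \ref{thm:split}. For the first, we compute a monodromy group over $\kbar$ by the method of Harris \cite{Harris}.

Let $V\subset\A^{16}$ be the open set of smooth forms. Let $I\subset V\times\P^1\times\P^1$ consist of the triples $(G,[x:y],[\mu:\lambda])$ for which $[\mu:\lambda]$ is a multiple root of $G_{x,y}$. This is open in a vector bundle of rank $14$ over $\P^1\times\P^1$, so it is smooth and irreducible of dimension $16$. The fibers of the proper map $I\to V$ are the ramification divisors. Thus $I\to V$ is finite and flat of degree $12$, and it is \'etale over the set $V'$ of forms with no totally ramified point.

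Total ramification at a given point imposes three linear conditions on $G$, and conditions in two distinct fibers are independent. The locus $V\setminus V'$ is nonempty, since it contains $(x^3-y^3)\mu^3+(x^3+y^3)\lambda^3$. It therefore has dimension $13+2=15$. The forms with two totally ramified points make up a set of dimension at most $10+4=14$. So $V'$ is nonempty, and some $G_0\in V$ has exactly one totally ramified point.

Over the strict henselization of $V$ at $G_0$, the scheme $I$ splits into ten copies of the base and one piece of degree two. The latter is the spectrum of a regular local ring, so it is irreducible. Hence the geometric monodromy group of $I\to V$ contains a transposition. Two distinct ramification points lie in distinct fibers and impose four independent conditions on $G$. The variety of forms in $V'$ with an ordered pair of distinct ramification points is thus open in a vector bundle over an irreducible base. So the group is doubly transitive, and it must be $S_{12}$.

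It follows that the scheme of forms in $V'$ with an ordering of the twelve ramification points has geometrically irreducible fibers of dimension $16$ over $\Z[1/6]$. By the Lang--Weil estimate \cite[Theorem 1]{LW}, it has $q^{16}+O(q^{31/2})$ points over $k$, uniformly in $p$. Each form counted in the theorem accounts for exactly $12!$ of them, and no other form contributes.
\end{proof}

\subsection{Infinite fields}
A conjecture of Junker and Koenigsmann \cite{JK} predicts that a smooth curve with a rational point over an infinite field $K$ has infinitely many, provided that the absolute Galois group of $K$ is finitely generated. Im and Larsen \cite{IL} proved this for split hyperelliptic curves. Our construction gives the procyclic case for general quartics that descend to a large finite field.

\begin{corollary}
Let $X/k$ be as in Theorem \ref{thm:main}, and let $K\supseteq k$ be an infinite field with abelian absolute Galois group. Then $X(K)$ is infinite.
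\end{corollary}

\begin{proof}
Let $k'$ be the algebraic closure of $k$ in $K$. If $k'$ is infinite, then so is $X(k')$, by the Weil bound. If $k'$ is finite, apply Proposition \ref{prop:count} and Lemma \ref{lem:normalize} over $k'$. The resulting constant $c$ remains a nonsquare in $K$. By Theorem \ref{thm:split}(a), eleven images of $X(K)$ cover the infinite set $\P^1(K)$.
\end{proof}

\section{Known encodings}\label{sec:known}

Table \ref{tab:known} places our results beside the main earlier constructions. We assume characteristic at least $5$, and proportions refer to large $q$. The entry for split hyperelliptic curves is implicit in \cite{IL}, which is written for infinite fields.

\begin{table}[ht]
\caption{Families of curves over $\F_q$ with a deterministic encoding.}\label{tab:known}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Genus & Curves & Source(s)\\
\midrule
$1$ & all elliptic curves & \cite{Skalba,SW,Icart}\\
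$2$ & a two-dimensional family, $q\equiv2\pmod3$ & \cite{KLR}\\
$2$ & a positive proportion, $q\equiv2\pmod3$ & \cite{CL}\\
any & $y^2=x^n+ax+b$ and $y^2=x^n+ax^2+bx$, with $n$ odd and $ab\ne0$ & \cite{Ulas}\\
any & $y^2=f(x)$ with $f$ odd, $q\equiv3\pmod4$ & \cite{FT}\\
any & $y^2=(x-a_1)\cdots(x-a_{2g+2})$ with $a_i\in\F_q$ & \cite{IL}\\
$3$ & all but a proportion $O(1/q)$ of plane quartics & Theorem \ref{thm:main}\\
$4$ & a positive proportion of curves of bidegree $(3,3)$ & Theorem \ref{thm:genus4}\\
\bottomrule
\end{tabular}
\end{table}

\section{Open questions}\label{sec:questions}

\begin{enumerate}
\item Which smooth plane quartics fail \eqref{eq:star}? Do they, and in particular all twists of the Fermat quartic, have encodings?
\item Does Theorem \ref{thm:main} have an analogue in characteristics $2$ and $3$?
\item Can the center of projection be found in deterministic polynomial time? This would give a deterministic construction of a point on a general quartic from its equation.
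\item What is the least number of functions whose values cover $\P^1$ as in Theorem \ref{thm:main}, for a general quartic?
\item Does every hyperelliptic curve of genus three have an encoding? Do almost all curves of genus four?
\item Is there an encoding for a positive proportion of the curves of some genus $g\ge5$? A general curve of such a genus is not a triple cover of the line.
\end{enumerate}

\end{document}
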